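\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\begin{document}
\title{No Three in Line in Three Dimensions: Periodic Quadrics and an Improved Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A no-three-in-line set is a set of grid points of which no three are
collinear. P\'or and Wood showed that the largest such set in the
$n\times n\times n$ grid has between $(1-o(1))n^2$ and $2n^2$ points.
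Their lower bound comes from a quadric over a prime field, and it
cannot be improved by any set that has no three collinear points
modulo a prime close to $n$.

We show that the true leading constant is nevertheless greater than
one, by constructing no-three-in-line sets with $(1261/1176-o(1))n^2$
points. This exceeds $15n^2/14$ for all large $n$. The construction
repeats a quadric periodically and selects points from a cube that is
slightly larger than one period. The quadric is chosen so that the
collinear triples in three different directions can be destroyed by
deleting the same points.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{A}{} \emph{no-three-in-line set} is a set of points with
integer coordinates that meets every straight line in at most two
points. For instance, the eight vertices of the unit cube form a
no-three-in-line set in $\bZ^3$. We write $f(n)$ for the largest size of
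a no-three-in-line set in $\{1,2,\dotsc,n\}^3$, so the example shows
that $f(2)=8$. The grid is covered by $n^2$ parallel lines, and hence
$f(n)\leq 2n^2$ for every $n$.

Our subject is the leading constant in the growth of $f(n)$. We begin
with the planar version of the problem, where the methods originate.

\subsection{The Problem in the Plane}

The planar problem goes back to Dudeney~\cite{Dudeney}. An $n\times n$
grid contains at most $2n$ points with no three in line. Erd\H{o}s
(see~\cite{Roth}) obtained $(1-o(1))n$ points by reducing a parabola
modulo a prime $p$ close to $n$. Hall, Jackson, Sudbery and
Wild~\cite{HJSW} raised this to $(3/2-o(1))n$. They repeated a hyperbola
modulo $p$ over a square of side $2p$, and kept three of the four copies
of each point. Very recently Prellberg~\cite{Prellberg} reached
$(1.5050371-o(1))n$ by a computer-assisted probabilistic argument.

\subsection{The Problem in Three Dimensions}

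P\'or and Wood~\cite{PorWood} studied the three-dimensional problem in
connection with grid drawings of complete graphs. They proved that
\[
\{(x,y,(x^2+y^2)\bmod p): 0\leq x,y<p\}
\]
is a no-three-in-line set when $p\equiv 3\bmod 4$ is prime, and so
\begin{equation}
\label{eqn:PW}
(1-o(1))n^2\leq f(n)\leq 2n^2.
\end{equation}
Kudriashov~\cite{Kudriashov} records the bound $f(p)\geq p^2$ for every
prime $p$, together with computations for small grids, and
Nishida~\cite{Nishida} has shown that $f(7)\geq 74$. As far as we know,
neither constant in~\eqref{eqn:PW} has been improved.

There is a natural obstacle to improving the lower bound. For an odd
prime $p$, a theorem of Bose~\cite{Bose} shows that a subset of
$\bF_p^3$ with no three collinear points has at most $p^2+1$ elements.
So nothing can be gained asymptotically from a better choice of a
subset of $\bF_p^3$ with $p$ close to $n$.

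\subsection{Contributions}

We show that the lower bound in~\eqref{eqn:PW} is not asymptotically
tight. Our main result, Theorem~\ref{thm:main}, states that
\[
f(n)\geq\left(\frac{1261}{1176}-o(1)\right)n^2,
\]
where $1261/1176=1.0722\ldots>15/14$. The construction is explicit, and
the proof uses no computer calculation. We do not determine the true
constant, and we do not improve the upper bound.

We take from~\cite{HJSW} the idea of using several copies of each point
of a modular variety whose asymptotic directions include the coordinate
axes. In three dimensions the copies also determine face diagonals in
three different coordinate planes, and each such diagonal usually
passes through a further point of the set. The new ingredient is a
quadric for which $(1,1,1)$ is a fourth asymptotic direction. For this
quadric the offending points for the three coordinate planes largely
coincide, so that deleting one point makes room for three.

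Section~\ref{sec:quadric} introduces the quadric and establishes the
properties that we need. In Subsection~\ref{sec:types} we sort its
points into types, and in Subsection~\ref{sec:construction} we give the
construction and prove that it has no three points in line. The points
are counted in Subsection~\ref{sec:count}. Section~\ref{sec:conclude}
lists some open problems.

\section{A Quadric Modulo a Prime}
\label{sec:quadric}

Throughout, $p$ is an odd prime. The letters $i$, $j$ and $k$ denote the
elements of $\{1,2,3\}$, labelled so that $i<j$; thus $k$ determines $i$
and $j$. We write $\be_1,\be_2,\be_3$ for the standard basis vectors,
and we put $\bd_k=\be_i+\be_j$.

\subsection{Intersections with Lines}

\begin{definition}
Let
\[
q(x_1,x_2,x_3)=x_2x_3+x_1x_3-2x_1x_2,
\]
and choose $\nu\in\bF_p$ so that $2\nu$ is a non-square. We define
\[
\cQ=\{\bu\in\bF_p^3: q(\bu)=\nu\}.
\]
\end{definition}

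Let $b(\bu,\bw)=q(\bu+\bw)-q(\bu)-q(\bw)$ be the associated bilinear
form. Its matrix
\[
\begin{pmatrix}0&-2&1\\-2&0&1\\1&1&0\end{pmatrix}
\]
has determinant $-4$, so $b$ is non-degenerate over $\bF_p$. The set
$\cQ$ is the affine part of an elliptic quadric. The following property
of such quadrics is classical, and we include the short proof.

\begin{lemma}
\label{lem:cap}
Every line of $\bF_p^3$ contains at most two points of $\cQ$. A line
parallel to a coordinate axis contains at most one.
\end{lemma}
\begin{IEEEproof}
Let $\bu\in\cQ$, and let $\bd\neq\mathbf{0}$. The point $\bu+t\bd$ lies
in $\cQ$ if and only if
\begin{equation}
\label{eqn:line}
q(\bd)t^2+b(\bu,\bd)t=0.
\end{equation}
Suppose that $q(\bd)=b(\bu,\bd)=0$. Since $q(\bu)\neq 0$, the vectors
$\bu$ and $\bd$ are independent, and we may extend them to a basis
$\bu,\bd,\bw$. The matrix of $b$ in this basis has determinant
$-2\nu\, b(\bd,\bw)^2$. This determinant must be $-4$ times a non-zero
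square, which is impossible because $2\nu$ is a non-square.

So the left-hand side of~\eqref{eqn:line} is a non-zero polynomial in
$t$, and it has at most two roots. If $\bd$ is a standard basis vector
then $q(\bd)=0$, and there is only one root.
\end{IEEEproof}

We next find the second point of $\cQ$ on a line with direction $\bd_k$.
Define the linear map $\sigma_k$, on $\bZ^3$ and on $\bF_p^3$, by
\begin{equation}
\label{eqn:sigma}
\sigma_k(\bu)=\bu+(u_k-u_i-u_j)\bd_k.
\end{equation}
In coordinates, $\bu'=\sigma_k(\bu)$ is given by
\begin{equation}
\label{eqn:coords}
u'_i=u_k-u_j,\qquad u'_j=u_k-u_i,\qquad u'_k=u_k.
\end{equation}
It is clear from~\eqref{eqn:coords} that $\sigma_k$ is an involution.

\begin{lemma}
\label{lem:partner}
Let $\bu\in\cQ$. The points of $\cQ$ on the line $\bu+\bF_p\bd_k$ are
exactly $\bu$ and $\sigma_k(\bu)$, which may coincide.
\end{lemma}
\begin{IEEEproof}
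Write $q(\bx)=c_1x_2x_3+c_2x_1x_3+c_3x_1x_2$. The coefficients are
non-zero in $\bF_p$, and their sum is zero. Hence
\begin{align*}
q(\bu+t\bd_k)-q(\bu)&=c_k\bigl(t^2+t(u_i+u_j)\bigr)+(c_i+c_j)tu_k\\
&=c_kt\,(t+u_i+u_j-u_k),
\end{align*}
and the roots are $t=0$ and $t=u_k-u_i-u_j$.
\end{IEEEproof}

\subsection{Distribution of the Points}

For $\bu\in\bF_p^3$, we regard $\bu/p$ as a point of the torus
$(\bR/\bZ)^3$. We use Weyl's criterion (see~\cite{KN}) in the following
form. If every non-trivial Fourier coefficient of a sequence of
probability measures on the torus tends to zero, then the measure of a
Borel set $A$ tends to its volume $\operatorname{vol}(A)$, provided that
the boundary of $A$ has volume zero.

\begin{lemma}
\label{lem:equi}
Let $A\subseteq(\bR/\bZ)^3$ be a fixed Borel set whose boundary has
volume zero. As $p\rightarrow\infty$, the number of $\bu\in\cQ$ with
$\bu/p\in A$ is $(\operatorname{vol}(A)+o(1))p^2$.
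\end{lemma}
\begin{IEEEproof}
Let $\psi(x)=\exp(2\pi\sqrt{-1}\,x/p)$. For $\ba\in\bF_p^3$ and
$t\in\bF_p$, put
\[
G(t,\ba)=\sum_{\bu\in\bF_p^3}\psi(tq(\bu)+\ba\cdot\bu).
\]
When $t\neq 0$, the non-degeneracy of $b$ gives
\[
|G(t,\ba)|^2=\sum_{\bw}\psi(tq(\bw)+\ba\cdot\bw)
\sum_{\bu}\psi(t\,b(\bu,\bw))=p^3.
\]
Moreover $G(0,\mathbf{0})=p^3$, and $G(0,\ba)=0$ for
$\ba\neq\mathbf{0}$. Now
\[
\sum_{\bu\in\cQ}\psi(\ba\cdot\bu)
=\frac1p\sum_{t\in\bF_p}\psi(-t\nu)G(t,\ba).
\]
So $|\cQ|=p^2+O(p^{3/2})$, and for $\ba\neq\mathbf{0}$ this sum has
absolute value at most $p^{3/2}$. A fixed non-zero integer vector is
non-zero modulo all large $p$, so the lemma follows from Weyl's
criterion.
\end{IEEEproof}

\section{A Large No-Three-in-Line Set in a Cube}
\label{sec:main}

Fix a real number $\epsilon$ with $0<\epsilon<1/3$, and let
$h=\lfloor\epsilon p\rfloor$. Note that $3h<p$. We work in the cube
\[
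W=\{-h,-h+1,\dotsc,p+h\}^3.
\]
A \emph{lift} of $\bu\in\cQ$ is a point of $W$ that is congruent to
$\bu$ modulo $p$.

We say that a residue modulo $p$ is \emph{small} if it has a
representative in $[-h,h]$. A small residue has exactly two
representatives in $[-h,p+h]$, and they differ by $p$. Any other residue
has exactly one, which lies strictly between $h$ and $p-h$. So a point
$\bu$ with $s$ small coordinates has $2^s$ lifts. We write
$\overline{\bu}$ for the lift in which every coordinate takes its least
possible value. Since $3h<p$, every integer $x$ satisfies
\begin{equation}
\label{eqn:nowrap}
|x|\leq 2h\text{ and }x\bmod p\text{ is small}
\quad\Longrightarrow\quad |x|\leq h.
\end{equation}

Here is the plan. By Lemma~\ref{lem:cap}, no collinear triple arises if
we use two lifts of each point that has a small coordinate, as long as
the two lifts differ in only one coordinate. A third lift creates a
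diagonal pair, and by Lemma~\ref{lem:partner} a diagonal pair with
direction $\bd_k$ is collinear with a lift of $\sigma_k(\bu)$. We use a
third lift where this conflict can be avoided, or where the cost of
removing it can be shared among three pairs.

\subsection{Types of Points}
\label{sec:types}

\begin{definition}
Let $\bu\in\cQ$, and put $u_0=0$. The graph $\Gamma(\bu)$ has vertex set
$\{0,1,2,3\}$, and two distinct vertices $\ell$ and $m$ are adjacent if
and only if $u_\ell-u_m$ is small.
\end{definition}

The neighbours of the vertex $0$ correspond to the small coordinates of
$\bu$. The maps $\sigma_k$ act on these graphs in a simple way.

\begin{lemma}
\label{lem:graph}
The graph $\Gamma(\sigma_k(\bu))$ is obtained from $\Gamma(\bu)$ by
applying the permutation $(0\;k)(i\;j)$ to the vertices.
\end{lemma}
\begin{IEEEproof}
Let $\tau$ be this permutation, and let $\bu'=\sigma_k(\bu)$.
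By~\eqref{eqn:coords} we have $u'_\ell=u_k-u_{\tau(\ell)}$ for every
$\ell\in\{0,1,2,3\}$. So $u'_\ell-u'_m=u_{\tau(m)}-u_{\tau(\ell)}$.
\end{IEEEproof}

\begin{definition}
We define the following subsets of $\cQ$.
\begin{itemize}
\item $T$ consists of the points whose graph has at most four edges and
contains the triangle $\{1,2,3\}$.
\item For $k=1,2,3$, the set $V_k$ consists of the points whose graph
has at most four edges and contains the triangle $\{0,i,j\}$.
\item For $k=1,2,3$, the set $U_k$ consists of the points whose graph
has every edge except $\{i,j\}$. In addition, we place the points whose
graph is complete in $U_3$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:types}
The seven sets $T,V_1,V_2,V_3,U_1,U_2,U_3$ are pairwise disjoint.
Moreover, $\sigma_k(T)=V_k$ and $\sigma_k(U_k)=U_k$ for $k=1,2,3$.
\end{lemma}
\begin{IEEEproof}
Two triangles on four vertices use five edges, so a graph with at most
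four edges contains at most one triangle. Hence $T$ and the sets $V_k$
are pairwise disjoint. The sets $U_k$ are defined by distinct graphs
with at least five edges, which proves the first statement. The
permutation $(0\;k)(i\;j)$ interchanges the triangles $\{1,2,3\}$ and
$\{0,i,j\}$, and it fixes the edge $\{i,j\}$. So the second statement
follows from Lemmas~\ref{lem:partner} and~\ref{lem:graph}.
\end{IEEEproof}

The next lemma provides the points that we will delete. They lie close
to the main diagonal of $W$.

\begin{lemma}
\label{lem:T}
Each $\br\in T$ has at most one small coordinate, and has a lift $\br^*$
such that the following statements hold for $k=1,2,3$.
\begin{itemize}
\item[(i)] The $i$th and $j$th coordinates of $\sigma_k(\br^*)$ lie in
$[-h,h]$, and its $k$th coordinate lies in $[0,p]$.
\item[(ii)] The only lift of $\br$ in $\sigma_k(\br^*)+\bZ\bd_k$ is
$\br^*$.
\end{itemize}
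\end{lemma}
\begin{IEEEproof}
The triangle $\{1,2,3\}$ accounts for all but at most one edge of
$\Gamma(\br)$, so $\br$ has at most one small coordinate. Choose a
coordinate that is not small, and represent it by an integer $z$ with
$h<z<p-h$. Since $\Gamma(\br)$ contains the triangle $\{1,2,3\}$, each
of the other two coordinates has a representative within $h$ of $z$.
This defines a lift $\br^*\in[0,p]^3$. These last two representatives
differ by at most $2h$, and so by at most $h$, by~\eqref{eqn:nowrap}.
Thus any two coordinates of $\br^*$ differ by at most $h$, and (i)
follows from~\eqref{eqn:coords}.

By~\eqref{eqn:sigma}, the set in (ii) is $\br^*+\bZ\bd_k$. At least one
of $r_i$ and $r_j$ is not small, and all lifts of $\br$ agree in that
coordinate. Distinct points of $\br^*+\bZ\bd_k$ differ in both the $i$th
and the $j$th coordinate, so (ii) follows.
\end{IEEEproof}

A point $\bu\in U_k$ has three small coordinates, and so
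$\overline{\bu}\in[-h,h]^3$. For such a point we define the integer
\[
\delta(\bu)=\overline{u}_i+\overline{u}_j-\overline{u}_k.
\]

\begin{lemma}
\label{lem:U}
Let $\bu\in U_k$ and $\bu'=\sigma_k(\bu)$. If $\bu'\neq\bu$, then exactly
one of $\delta(\bu)$ and $\delta(\bu')$ is positive.
\end{lemma}
\begin{IEEEproof}
The coordinates of $\sigma_k(\overline{\bu})$ have absolute value at
most $2h$. They are small modulo $p$, because $\bu'\in U_k$.
By~\eqref{eqn:nowrap}, it follows that
$\overline{\bu'}=\sigma_k(\overline{\bu})$. Now~\eqref{eqn:coords} gives
$\delta(\bu')=-\delta(\bu)$. Finally, $\delta(\bu)=0$ would imply that
$\bu'=\bu$, by~\eqref{eqn:sigma}.
\end{IEEEproof}

\subsection{Construction of the Set}
\label{sec:construction}

For $\bv\in\bZ^3$, define
\[
L_k(\bv)=\{\bv,\ \bv+p\be_i,\ \bv+p\bd_k\}.
\]
If $\bv\in W$ and $v_i,v_j\in[-h,h]$, then $L_k(\bv)\subseteq W$.

\begin{construction}
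\label{con:S}
For each $\br\in T$, fix a lift $\br^*$ as in Lemma~\ref{lem:T}. For
each $\bu\in\cQ$, choose a set $S_\bu$ of lifts of $\bu$ as follows.
\begin{itemize}
\item[(a)] If $\bu\in T$, then $S_\bu$ consists of the lifts of $\bu$
other than $\bu^*$.
\item[(b)] If $\bu\in V_k$, then $S_\bu=L_k(\sigma_k(\br^*))$, where
$\br=\sigma_k(\bu)\in T$.
\item[(c)] If $\bu\in U_k$, then $S_\bu=L_k(\overline{\bu}+p\be_k)$ when
$\delta(\bu)>0$, and $S_\bu=L_k(\overline{\bu})$ otherwise.
\item[(d)] For any other $\bu$, we take $S_\bu=\{\overline{\bu}\}$ if
$\bu$ has no small coordinate. If it has one or more, we take
$S_\bu=\{\overline{\bu},\overline{\bu}+p\be_\ell\}$, where $u_\ell$ is
the first small coordinate.
\end{itemize}
Let $S$ be the union of the sets $S_\bu$.
\end{construction}

By Lemma~\ref{lem:types}, exactly one rule applies to each point of
$\cQ$. The points in (b) lie in $W$ by Lemma~\ref{lem:T}(i), and those
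in (c) lie in $W$ because $\overline{\bu}\in[-h,h]^3$. So $S\subseteq W$,
and $S_\bu$ is the set of all points of $S$ that are congruent to $\bu$.

\begin{theorem}
\label{thm:valid}
The set $S$ is a no-three-in-line set.
\end{theorem}
\begin{IEEEproof}
Suppose that a line $\Lambda$ contains three distinct points of $S$. The
integer points of $\Lambda$ have the form $\bx+t\bd$ with $t\in\bZ$,
where the coordinates of $\bd$ have no common factor. So they reduce
modulo $p$ to a line of $\bF_p^3$. By Lemma~\ref{lem:cap}, two of our
three points lie in the same set $S_\bu$. Call the third point $\bw$.
The lifts of $\bu$ are vertices of a cube, so no three of them are
collinear. Hence $\bw$ is not congruent to $\bu$. The reduction of
$\Lambda$ therefore contains two points of $\cQ$, and
Lemma~\ref{lem:cap} shows that $\Lambda$ is not parallel to a coordinate
axis.

Rule (a) selects at most one point, by Lemma~\ref{lem:T}. Two points
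selected by rule (d) lie on a line parallel to an axis. So
$\bu\in V_k\cup U_k$ for some $k$, and $S_\bu=L_k(\bv)$ for some $\bv$.
The only pair in $L_k(\bv)$ that does not lie on a line parallel to an
axis is $\{\bv,\bv+p\bd_k\}$. Thus
\begin{equation}
\label{eqn:third}
\bw\in\bv+\bZ\bd_k.
\end{equation}
By Lemma~\ref{lem:partner} we have $\bw\in S_{\bu'}$, where
$\bu'=\sigma_k(\bu)\neq\bu$.

Suppose that $\bu\in V_k$. Then $\bu'$ is the point $\br\in T$ of rule
(b), and $\bv=\sigma_k(\br^*)$. By~\eqref{eqn:third} and
Lemma~\ref{lem:T}(ii), we have $\bw=\br^*$. But rule (a) excludes
$\br^*$ from $S$.

Suppose instead that $\bu\in U_k$. Then $\bu'\in U_k$ and $u'_k=u_k$. By
Lemma~\ref{lem:U} and rule (c), one of the sets $S_\bu$ and $S_{\bu'}$
lies in the plane $x_k=\overline{u}_k$, and the other lies in the plane
$x_k=\overline{u}_k+p$. But~\eqref{eqn:third} shows that $w_k=v_k$.

Both cases give a contradiction, and so the theorem follows.
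\end{IEEEproof}

\subsection{Counting the Points}
\label{sec:count}

\begin{lemma}
\label{lem:count}
For fixed $\epsilon$ and $p\rightarrow\infty$, we have
\[
|S|=(1+6\epsilon-6\epsilon^2+2\epsilon^3+o(1))p^2.
\]
\end{lemma}
\begin{IEEEproof}
Let $D$ be the set of points of $\cQ$ with at least one small
coordinate, and let $U=U_1\cup U_2\cup U_3$. Start by counting two for
each point of $D$, and one for each other point of $\cQ$. This count is
correct for the points covered by rule (d). It is one too large for the
points of $T$, and one too small for the points of $V_1\cup V_2\cup V_3$
and of $U$. Since $|V_k|=|T|$ by Lemma~\ref{lem:types}, we obtain
\begin{equation}
\label{eqn:size}
|S|=|\cQ|+|D|+2|T|+|U|.
\end{equation}

A residue $x$ is small exactly when $x/p$ is within $\epsilon$ of $0$ in
$\bR/\bZ$. So each condition on $\Gamma(\bu)$ says that $\bu/p$ lies in
a fixed finite union of polyhedra, and Lemma~\ref{lem:equi} applies. To
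find the volumes, choose $x_0,x_1,x_2,x_3$ independently and uniformly
from $\bR/\bZ$, and join $\ell$ to $m$ when $x_\ell$ and $x_m$ are at
distance at most $\epsilon$. The point $(x_1-x_0,x_2-x_0,x_3-x_0)$ is
uniform on the torus, so the volumes are probabilities for this random
graph. Its distribution is invariant under permutations of the
vertices.

The vertex $0$ has a neighbour with probability $1-(1-2\epsilon)^3$.
Since $\epsilon<1/3$, a set of $m$ vertices forms a clique if and only
if the corresponding points lie in an arc of length $\epsilon$. There
are $m$ choices for the first point of the arc, so this has probability
$m\epsilon^{m-1}$. Thus a given triangle is present with probability
$3\epsilon^2$, and the graph is complete with probability
$4\epsilon^3$.

Next, consider the event that all five edges other than a given edge are
present. The two points that are not on the given edge differ by some
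$z\in[-\epsilon,\epsilon]$, and each of the other two points must then
lie in an arc of length $2\epsilon-|z|$. So this event has probability
\[
\int_{-\epsilon}^{\epsilon}(2\epsilon-|z|)^2\,dz=\frac{14}{3}\epsilon^3.
\]
Hence the given edge is the only missing edge with probability
$\frac{14}{3}\epsilon^3-4\epsilon^3=\frac23\epsilon^3$.

The set $U$ corresponds to the complete graph and three graphs with five
edges, so its volume is
$4\epsilon^3+3\cdot\frac23\epsilon^3=6\epsilon^3$. The graphs with at
least five edges that contain the triangle $\{1,2,3\}$ are also the
complete graph and three graphs with five edges. So the volume
corresponding to $T$ is $3\epsilon^2-6\epsilon^3$.

\begin{table}[t]
\renewcommand{\arraystretch}{1.4}
\caption{Contributions to the size of $S$}
\label{tab:count}
\centering
$\begin{array}{ccc}
\hline
\text{Set}&\text{Limit of size}/p^2&\text{Weight}\\\hline
\cQ&1&1\\
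D&6\epsilon-12\epsilon^2+8\epsilon^3&1\\
T&3\epsilon^2-6\epsilon^3&2\\
U&6\epsilon^3&1\\\hline
\end{array}$
\end{table}

These values are collected in Table~\ref{tab:count}. Substituting them
into~\eqref{eqn:size} proves the lemma.
\end{IEEEproof}

Our main result follows by choosing $\epsilon$ and $p$.

\begin{theorem}
\label{thm:main}
As $n\rightarrow\infty$, we have
\[
f(n)\geq\left(\frac{1261}{1176}-o(1)\right)n^2.
\]
In particular, $f(n)>15n^2/14$ for all sufficiently large $n$.
\end{theorem}
\begin{IEEEproof}
Let $\epsilon=1/12$, and let $p$ be the largest prime with
$p\leq 6(n-1)/7$. By the prime number theorem, $p=(6/7-o(1))n$. Each
side of $W$ contains $p+2h+1\leq 7p/6+1\leq n$ points, so a translate of
$S$ lies in $\{1,2,\dotsc,n\}^3$. By Theorem~\ref{thm:valid} and
Lemma~\ref{lem:count},
\begin{align*}
f(n)\geq|S|&=\left(1+\frac12-\frac1{24}+\frac1{864}+o(1)\right)p^2\\
&=\left(\frac{1261}{864}\cdot\frac{36}{49}+o(1)\right)n^2\\
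&=\left(\frac{1261}{1176}+o(1)\right)n^2.
\end{align*}
The last statement holds because $15/14=1260/1176$.
\end{IEEEproof}

\section{Conclusion and Open Problems}
\label{sec:conclude}

We have shown that the construction of P\'or and Wood is not
asymptotically optimal. The bounds now stand at
\[
\frac{1261}{1176}\leq\liminf_{n\rightarrow\infty}\frac{f(n)}{n^2}
\leq\limsup_{n\rightarrow\infty}\frac{f(n)}{n^2}\leq 2.
\]
It would be interesting to know whether $f(n)/n^2$ converges, and
whether the upper bound can be reduced.

We do not claim that Construction~\ref{con:S} makes the best use of the
quadric. It never takes four lifts of a point, and it never takes two
lifts that differ by $p(\be_i-\be_j)$. Determining the largest
no-three-in-line subset of a periodic quadric in a cube of given side is
a natural next step. A substantially larger constant, such as the value
$3/2$ that a modular construction attains in the plane, may well require
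a different source of points.

\begin{thebibliography}{9}

\bibitem{Dudeney} H.E. Dudeney, \emph{Amusements in Mathematics},
Nelson, 1917.

\bibitem{Roth} K.F. Roth, ``On a problem of Heilbronn,'' \emph{J. London
Math. Soc.}, vol.~26, pp.~198--204, 1951.

\bibitem{HJSW} R.R. Hall, T.H. Jackson, A. Sudbery and K. Wild, ``Some
advances in the no-three-in-line problem,'' \emph{J. Combin. Theory
Ser.~A}, vol.~18, pp.~336--341, 1975.

\bibitem{Prellberg} T. Prellberg, ``A discrete wavefront construction
for the no-three-in-line problem,'' arXiv:2612.12629, 2026.

\bibitem{PorWood} A. P\'or and D.R. Wood, ``No-three-in-line-in-3D,''
\emph{Algorithmica}, vol.~47, pp.~481--488, 2007.

\bibitem{Kudriashov} A. Kudriashov, ``Certified computations on
no-three-in-line problems: exact values and witnesses in the cube, and
the Guy--Kelly count in the plane,'' arXiv:2609.25133, 2026.

\bibitem{Nishida} N. Nishida, ``Computer-verified results on the binary
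rank of Kronecker powers and on point sets with no three collinear in
the $7\times7\times7$ grid,'' arXiv:2612.00585, 2026.

\bibitem{Bose} R.C. Bose, ``Mathematical theory of the symmetrical
factorial design,'' \emph{Sankhy\=a}, vol.~8, pp.~107--166, 1947.

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution
of Sequences}, New York: Wiley, 1974.

\end{thebibliography}
\end{document}
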